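\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\HUR}{\mathrm{HUR}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Out}{\mathrm{Out}\,}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[A universal constant in the Conway--Parker theorem]
{The Bogomolov multiplier and a universal constant in the Conway--Parker theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bogomolov and Kulikov, a non-empty Hurwitz space of
coverings with Galois group $G$ has exactly $b_0(G)$ irreducible
components if each non-trivial conjugacy class occurs at least $T$ times
among the local monodromies. Here $b_0(G)$ is the order of the Bogomolov
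multiplier and $T$ is an unspecified number depending on $G$. We prove that
one constant $T$ serves for all finite groups. One can take $T=4$ for all
solvable groups and $T=1$ for all but finitely many almost simple groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(G,O)$ be an {\it equipped finite group}: $G$ is a non-trivial finite
group and $O=C_1\cup\dots\cup C_m$ is a union of non-trivial conjugacy
classes generating $G$. The associated $C$-group $\widetilde G$ has
generators $y_g$, $g\in O$, and relations
$$y_ay_b=y_by_{b^{-1}ab},\qquad a,b\in O.$$
The map $y_g\mapsto g$ defines a central extension
$\beta:\widetilde G\to G$. The group $[\widetilde G,\widetilde G]$ is finite,
and the {\it ambiguity index} of Kulikov \cite{Ku} is
$a_{(G,O)}=|\ker\beta\cap[\widetilde G,\widetilde G]|$.

Let $F$ be an irreducible non-singular complex projective curve and
$z_0\in F$. Fix a {\it type} $\tau=(\tau_1,\dots,\tau_m)$ and put
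$n=\sum\tau_i$. We write $\HUR_{G,O,\tau}(F)$ for the Hurwitz space of
marked coverings, denoted by $\HUR^m_{d,G,O,\tau}(F,z_0)$ in \cite{BK}. Its
points are the pairs $(B,f)$, where $B\subset F\setminus\{z_0\}$ has $n$
elements and $f:\pi_1(F\setminus B,z_0)\to G$ is an epimorphism with exactly
$\tau_i$ local monodromies in $C_i$ for each $i$. This space is an unramified
covering of the configuration space of the sets $B$. So its irreducible
components are its connected components.

The study of these components for an arbitrary group goes back to Conway and
Parker, whose theorem concerns the equipment $O=G\setminus\{1\}$ (see the
appendix to \cite{FV}). Kulikov \cite{Ku} for $F=\mathbb P^1$, and Kulikov
and Kharlamov \cite{KK} for all $F$, proved that a non-empty space
$\HUR_{G,O,\tau}(F)$ has $a_{(G,O)}$ components if all $\tau_i$ are at least
some number $T$. Closely related theorems are due to Ellenberg, Venkatesh and
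Westerland (see Wood \cite{Wo}) and to L\"onne \cite{Lo}; see also
\cite[Theorem 3.9]{De}. In all these statements the constant is allowed to
depend on the group. The main theorem of Bogomolov and Kulikov \cite{BK} says
that
\begin{equation}\label{bk}
b_0(G)\leq a_{(G,O)}\leq |H_2(G,\mathbb Z)|,\qquad
a_{(G,G\setminus\{1\})}=b_0(G),
\end{equation}
where $b_0(G)$ is the order of the Bogomolov multiplier \cite{Bo}. Thus for
$O=G\setminus\{1\}$ there are $b_0(G)$ components, in a range of types that
depends on $G$ in an unspecified way.

We remove this dependence.

\begin{thm}\label{main}
There is an absolute constant $T$ with the following property. For every
finite group $G$, every curve $F$, and every type with all $\tau_i\geq T$,
the space $\HUR_{G,G\setminus\{1\},\tau}(F)$ either is empty or has exactly
$b_0(G)$ irreducible components.
\end{thm}

To state a more precise version, fix any chief series
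$$G=N_0\supset N_1\supset\dots\supset N_l=\{1\}.$$
We call $L_j=N_{j-1}\setminus N_j$ the $j$-th {\it layer} of $G$. It is a
union of conjugacy classes. The layer is {\it abelian} if the chief factor
$M_j=N_{j-1}/N_j$ is abelian. Otherwise $M_j$ is a direct product of
isomorphic non-abelian simple groups, and we fix one of these factors, $P_j$.

\begin{thm}\label{precise}
There is an absolute constant $n_0$ with the following property. Let
$O=G\setminus\{1\}$ and let all $\tau_i\geq1$. Assume that
\begin{itemize}
\item[$(i)$] $\sum_{C_i\subset L_j}\tau_i\geq4$ for each abelian layer $L_j$;
\item[$(ii)$] $\tau_i\geq800\ln|P_j|+4$ whenever $C_i$ lies in a non-abelian
layer $L_j$ with $|P_j|\leq n_0$.
\end{itemize}
Then for every curve $F$ the space $\HUR_{G,O,\tau}(F)$ either is empty or
has exactly $b_0(G)$ irreducible components.
\end{thm}

In particular, one can take $T=4$ for all solvable groups. For almost simple
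groups, Corollary 1 of \cite{BK} gives irreducibility when all $\tau_i$ are
large. With finitely many exceptions, this holds in the whole range.

\begin{cor}\label{almost}
For all but finitely many almost simple groups $G$, every non-empty space
$\HUR_{G,G\setminus\{1\},\tau}(F)$ with all $\tau_i\geq1$ is irreducible.
\end{cor}

No absolute constant can serve for all equipments (see Section
\ref{examples}). We deduce the statements above from a criterion that applies
to an arbitrary equipment. It uses the notion of an {\it ample} type, defined
in Section \ref{ample}. For a solvable group, a type is ample if and only if
it involves at least one class from each layer.

\begin{thm}\label{general}
Let $(G,O)$ be an equipped finite group. Assume that all $\tau_i\geq1$ and
that $\tau$ is a sum of four ample types. Then for every curve $F$ the space
$\HUR_{G,O,\tau}(F)$ either is empty or has exactly $a_{(G,O)}$ irreducible
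components.
\end{thm}

The proof of Theorem \ref{general} is elementary. The classification of
finite simple groups enters in the existence of $n_0$, which we have not
computed, and in Corollary \ref{almost}. We do not know whether Theorem
\ref{main} holds with $T=1$ for every group. One half of that statement is
true: for all $\tau_i\geq1$, a non-empty space has at least $b_0(G)$
components (Proposition \ref{equal}).

In Section \ref{semigroups}, we collect properties of factorization
semigroups. In Section \ref{ample}, we show that in the presence of an ample
set of branch points, any other local monodromy can be moved to any element of
its class. The main step is Lemma \ref{forty}, where the class equation forces
a certain set of products to be close to a subgroup. In Section \ref{cancel},
we prove a cancellation law. Theorem \ref{general} is proved in Section
\ref{hurwitz}, and the remaining statements in Section \ref{simple}. Section
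\ref{examples} contains a formula for the degrees of the components and some
examples.

We write $a^b=b^{-1}ab$. Types are regarded both as vectors and as multisets
of conjugacy classes, and $e_C$ is the type consisting of one copy of $C$.

\section{Factorization semigroups and their properties}\label{semigroups}

The {\it factorization semigroup} $S=S(G,O)$ of \cite{Ku} has generators
$x_g$, $g\in O$, and relations $x_ax_b=x_bx_{a^b}$. We include the empty word
as the unit. Its elements of length $n$ are the orbits of the braid group
$Br_n$ on $O^n$, where the elementary braids act by the {\it Hurwitz moves}
$(a,b)\mapsto(b,a^b)$ on adjacent letters.

For $s=x_{g_1}\cdots x_{g_n}$, the type $\tau(s)$, the subgroup
$G_s=\langle g_1,\dots,g_n\rangle$, and the products
$$\alpha(s)=g_1\cdots g_n\in G,\qquad
\widetilde\alpha(s)=y_{g_1}\cdots y_{g_n}\in\widetilde G$$
are well defined. The type is also defined on $\widetilde G$, where it is the
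abelianization map $\widetilde G\to\mathbb Z^m$. We write
$s^h=x_{g_1^h}\cdots x_{g_n^h}$. The defining relations give
\begin{equation}\label{swap}
st=t\,s^{\alpha(t)}=t^{\alpha(s)^{-1}}s .
\end{equation}

We say that $t$ {\it divides} $s$, and write $t\mid s$, if $s=tu$ for some
$u\in S$. By (\ref{swap}), it is equivalent to require that $s=u't$, or that
$s=u_1tu_2$. Put
$$A(s)=\{a\in O: x_a\mid s\},\qquad W(s)=\{\alpha(t): t\mid s\}.$$
Thus $A(s)$ is the set of all letters of all words representing $s$, and
$A(s)\cup\{1\}\subset W(s)\subset G_s$.

\begin{claim}\label{basic}
We have $W(s)W(t)\subset W(st)$. If $s=x_at$, then $a^w\in A(s)$ for all
$w\in W(t)$.
\end{claim}

\proof Write a divisor of $s$ at the right end of $s$ and a divisor of $t$
at the left end of $t$. Their product then divides $st$. If $t=t_1t_2$ and
$w=\alpha(t_1)$, then $x_at=t_1x_{a^w}t_2$. \qed

\medskip
The next fact is the usual starting point of proofs of the Conway--Parker
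theorem.

\begin{claim}\label{stable}
Each element of $\widetilde G$ has the form
$\widetilde\alpha(t)^{-1}\widetilde\alpha(z)$ with $t,z\in S$. If
$\widetilde\alpha(s)=\widetilde\alpha(s')$, then $ts=ts'$ for some $t\in S$.
\end{claim}

\proof The element $\Delta=\prod_{g\in O}x_g^{|G|}$ is central by
(\ref{swap}), and every generator divides it. Hence the localization
$S[\Delta^{-1}]$ is a group. Every homomorphism from $S$ to a group extends
uniquely to it, so it is $\widetilde G$. Both statements hold with $t$ a power
of $\Delta$. \qed

\begin{lem}\label{normal}
Let $N$ be a normal subgroup of $G$, let $G_sN=G$, and let
$a\in A(s)\cap N$. Then $A(s)$ meets every $N$-orbit in the conjugacy class
of $a$ in $G$.
\end{lem}

\proof Write $s=x_at$. Since $a\in N$, the image $X$ of $A(t)$ in $G/N$
generates $G/N$. For $b\in A(t)$ write $t=x_bu$. Then
$$s=x_bx_{a^b}u=x_{a^b}t',\qquad t'=x_{b'}u,\qquad b'=b^{(a^b)}\in bN.$$
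So $t$ and $t'$ are represented by words which are congruent modulo $N$ letter
by letter. Hurwitz moves preserve such congruences, so the image of $A(t')$ in
$G/N$ is again $X$, and we can repeat the step. Every element of $G/N$ is a
product of elements of $X$. Hence every coset of $N$ contains an element $h$
with $a^h\in A(s)$. \qed

\section{Ample types}\label{ample}

\subsection{Definitions}
Let $P$ be a non-abelian finite simple group. A union $U$ of conjugacy
classes of $P$ is {\it wide} if $|U|\geq|P|/5$ and no proper subgroup of $P$
meets all the classes contained in $U$. For example, $P\setminus\{1\}$ is
wide, by Jordan's theorem that a proper subgroup of a finite group misses
some conjugacy class.

When a layer $L_j$ is fixed, a bar denotes the image in $G/N_j$. For a
non-abelian layer $L_j$ and a type $\kappa$, put
$$U_j(\kappa)=\bigcup_{C_i\subset L_j,\ \kappa_i>0}(\overline C_i\cap P_j).$$

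\begin{df}
A type $\kappa\in\mathbb Z_{\geq0}^m$ is ample if
\begin{itemize}
\item[$(i)$] each abelian layer contains a class $C_i$ with $\kappa_i>0$;
\item[$(ii)$] for each non-abelian layer $L_j$, the set $U_j(\kappa')$ is wide
whenever $\kappa'$ is obtained from the multiset $\kappa$ by deleting at most
$200\ln|P_j|$ entries.
\end{itemize}
\end{df}

Adding entries to an ample type gives an ample type.

\subsection{Non-abelian layers}
In this subsection $L_j$ is a non-abelian layer and $P=P_j$. Put
$$A_P(s)=\overline{A(s)}\cap P,\qquad W_P(s)=\overline{W(s)}\cap P.$$
We say that $s\in S$ has {\it reserve} $R$ if $G_sN_{j-1}=G$ and
$U_j(\kappa')$ is wide for every $\kappa'$ obtained from $\tau(s)$ by deleting
at most $R$ entries. If $s=x_at$ has reserve $R\geq1$ and
$\overline a\in P$, then $t$ has reserve $R-1$, because $a\in N_{j-1}$.

\begin{lem}\label{forty}
If $s$ has reserve $100\ln|P|$, then every element of $P$ is a product of at
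most $40$ elements of $A_P(s)$ and their inverses.
\end{lem}

\proof If $s=x_at$ with $\overline a\in P$ and $|W_P(t)|<0.99|W_P(s)|$,
replace $s$ by $t$. Repeat this as long as possible. Since
$1\leq|W_P(s)|\leq|P|$ at each step, there are at most $100\ln|P|$
replacements, and none of them enlarges $A_P(s)$. Put $A=A_P(s)$ and
$W=W_P(s)$ for the final $s$. Then $G_sN_{j-1}=G$, the set $U=U_j(\tau(s))$
is wide, and
\begin{equation}\label{extremal}
|W_P(t)|\geq0.99|W|\quad\text{whenever } s=x_at,\ \overline a\in P .
\end{equation}

For such a factorization, Claim \ref{basic} shows that both $W_P(t)$ and
$\overline aW_P(t)$ lie in $W$. Therefore
\begin{equation}\label{folner}
|gW\setminus W|\leq|W|/100\quad\text{for all } g\in A.
\end{equation}

Let $D\subset U$ be a conjugacy class of $P$. Since $P$ is a direct factor of
$M_j$, the set $D$ is also an $M_j$-orbit. By Lemma \ref{normal} with
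$N=N_{j-1}$, there is a factorization $s=x_at$ with $\overline a\in D$. By
Claim \ref{basic}, the rule $w\mapsto\overline a^{\,w}$ maps $W_P(t)$ into
$A\cap D$. Each fibre lies in a coset of the centralizer of $\overline a$ in
$P$, so it has at most $|P|/|D|$ elements. By (\ref{extremal}),
$$|A\cap D|\geq0.99\,|W|\,\frac{|D|}{|P|}.$$
Since $U$ is wide, it follows that $A$ generates $P$. Summing over $D$, we get
\begin{equation}\label{classeq}
|A|\geq0.99\,|W|\,\frac{|U|}{|P|}\geq\frac{|W|}6 .
\end{equation}

Let $X$ be the set of elements of length at most $40$ with respect to
$A\cup A^{-1}$. The function $g\mapsto|gW\setminus W|$ is subadditive and
invariant under inversion. By (\ref{folner}), $|gW\cap W|\geq0.6|W|$ for all
$g\in X$. Since $\sum_{g\in P}|gW\cap W|=|W|^2$, inequality (\ref{classeq})
gives
$$|X|\leq\tfrac53|W|\leq10|A|.$$
Suppose that $X\neq P$. Then there are elements $g_i$ of length exactly $3i$
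for $0\leq i\leq13$. The sets $g_iA$ are pairwise disjoint and lie in $X$. So
$|X|\geq14|A|$, a contradiction. \qed

\medskip
The next step is a standard greedy argument (compare \cite{BS} and \cite{Ba}).

\begin{lem}\label{all}
If $s$ has reserve $200\ln|P|$, then $W_P(s)=P$.
\end{lem}

\proof We construct factorizations $s=c_kt_k$, where $c_k$ is a product of
$k$ letters $x_a$ with $\overline a\in P$. We start with $c_0=1$.

Suppose that $K=W_P(c_k)\neq P$ and $k\leq100\ln|P|$, and put
$\theta=|K|/|P|$. The average of $|Kg\setminus K|$ over $g\in P$ is
$(1-\theta)|K|$. Lemma \ref{forty} applies to $t_k$. By subadditivity, there
is a factorization $t_k=x_at_{k+1}$ with $\overline a\in P$ and
$$|K\overline a\setminus K|\geq(1-\theta)|K|/40.$$
Put $c_{k+1}=c_kx_a$. Then $W_P(c_{k+1})\supset K\cup K\overline a$, so its
density $\theta'$ in $P$ is at least $\theta+\theta(1-\theta)/40$. Either
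$\theta'=1$, or
$$\frac{\theta'}{1-\theta'}\geq
\frac{1+(1-\theta)/40}{1-\theta/40}\cdot\frac\theta{1-\theta}
\geq\frac{41}{40}\cdot\frac\theta{1-\theta}.$$
For a non-empty proper subset of $P$, the ratio $\theta/(1-\theta)$ lies
between $|P|^{-1}$ and $|P|$. So, as long as $W_P(c_k)\neq P$, we have
$(41/40)^k\leq|P|^2$, whence $k\leq82\ln|P|$. The construction can therefore
be continued until $W_P(c_k)=P$. \qed

\subsection{Divisors of elements of ample type}

\begin{prop}\label{steer}
Let $\kappa$ be an ample type.
\begin{itemize}
\item[$(i)$] If $\tau(s)=\kappa$, then $G_s=G$.
\item[$(ii)$] Let $Y\subset G$ be non-empty. Assume that for each $h\in Y$
there is an element $s$ of type $\kappa$ with $hW(s)\subset Y$. Then $Y=G$.
\end{itemize}
\end{prop}

\proof We define subsets $E_j\subset M_j$ which depend only on $\kappa$. For
an abelian layer, let $E_j=\overline C_i$ for some $C_i\subset L_j$ with
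$\kappa_i>0$. For a non-abelian layer, let $E_j$ be the union of the simple
factors of $M_j$. In both cases $E_j$ generates $M_j$, since $M_j$ is a
minimal normal subgroup of $G/N_j$.

Let $\tau(s)=\kappa$. We show by induction on $j$ that
\begin{equation}\label{contains}
E_j\subset\overline{W(s)}\quad\text{in } G/N_j .
\end{equation}
The inclusions for smaller indices give $G_sN_{j-1}=G$. If $M_j$ is abelian,
then each $N_{j-1}$-orbit in $C_i$ maps to one point of $M_j$, and
(\ref{contains}) follows from Lemma \ref{normal}. If $M_j$ is non-abelian,
then its simple factors are conjugate in $G/N_j$. So ampleness does not depend
on the choice of $P_j$, and Lemma \ref{all} applies to each factor. This
proves (\ref{contains}), and hence $(i)$.

In the situation of $(ii)$, inclusion (\ref{contains}) gives
$\overline YE_j\subset\overline Y$ in $G/N_j$. Thus $\overline Y$ is a union of
cosets of $M_j$, that is, $YN_j=YN_{j-1}$. Hence $Y=YN_l=YN_0=G$. \qed

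\begin{prop}\label{extract}
Let $C\subset O$ be a conjugacy class. If $\tau(s)=e_C+\kappa$ with $\kappa$
ample, then $x_g\mid s$ for every $g\in C$.
\end{prop}

\proof The set $Y=\{h\in G: g^h\in A(s)\}$ is non-empty. If $h\in Y$, then
$s=x_{g^h}t$ with $\tau(t)=\kappa$, and $hW(t)\subset Y$ by Claim
\ref{basic}. By Proposition \ref{steer}, $1\in Y$. \qed

\section{A cancellation law}\label{cancel}

We use an idea familiar from connectivity proofs for arc complexes: two ways
of removing a letter agree if there is a third one disjoint from both.

\begin{claim}\label{disjoint}
If $x_gu'=x_gu''$ and $x_g\mid v$, then $u'v=u''v$.
\end{claim}

\proof By (\ref{swap}), $u'x_g=(x_gu')^g=(x_gu'')^g=u''x_g$. Now write
$v=x_gv'$ and multiply by $v'$ on the right. \qed

\begin{prop}\label{cancellation}
Let $C\subset O$ be a conjugacy class and $g\in C$. Let
$\tau(s)=e_C+\kappa^{(1)}+\kappa^{(2)}+\kappa^{(3)}$, where the three types
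$\kappa^{(r)}$ are ample. If $x_gs=x_gs'$, then $s=s'$.
\end{prop}

\proof By Proposition \ref{extract}, $x_g\mid s$. Choose a word
$w_0=(g,g,\dots)\in O^n$ whose last $n-1$ letters represent $s$. Choose a
word $w_1=(g,\dots)\in O^n$ whose last $n-1$ letters represent $s'$. Some braid
$\sigma$ takes $w_0$ to $w_1$.

Label the strands of $\sigma$ by their initial positions. The first
elementary braid fixes $w_0$, so we may precede $\sigma$ by any power of it.
In this way we make the braid formed by strands $1$ and $2$ trivial in
$Br_2$. An isotopy which removes the crossings between these two strands
extends to the whole braid. Hence $w_1$ is obtained from $w_0$ by a sequence
of Hurwitz moves and their inverses, none of which exchanges the labels $1$
and $2$.

The conjugacy class of the letter with a given label is constant along this
sequence. Partition $\{3,\dots,n\}$ into sets $K_1,K_2,K_3$ of types
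$\kappa^{(1)},\kappa^{(2)},\kappa^{(3)}$, and put $J_r=\{1\}\cup K_r$.

Let $w$ be a word of the sequence and let $J$ be a set of labels. Denote by
$u_J$ the subword of $w$ with labels in $J$. Denote by $v_J$ the word obtained
from the complementary subword by replacing each letter $a$ with $a^p$, where
$p$ is the ordered product of the letters of $u_J$ standing to the right of
$a$ in $w$. By (\ref{swap}), $w=u_Jv_J$ in $S$.

Now let $J$ be one of the sets $J_r$ or a union of two of them. Its
complement contains the label $2$ and one of the sets $K_r$. By Proposition
\ref{extract}, $x_g$ divides both $u_J$ and $v_J$. Write $u_J=x_gu'$ and put
$$q(w,J)=u'v_J\in S.$$
By Claim \ref{disjoint}, this element depends only on the classes of $u_J$ and
$v_J$ in $S$.

{\it The element $q(w,J)$ does not depend on $J$.} It suffices to compare
two of our sets with $J\subset J'$. Let $c$ be the subword of $v_J$ with labels
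in $J'\setminus J$. Splitting $u_{J'}$ along $J$ gives $u_{J'}=u_Jc$.
Splitting $v_J$ along $J'\setminus J$ gives $v_J=c\,v_{J'}$. Indeed, a letter
$a$ with label outside $J'$ is conjugated first by the product $p$ of the
letters of $u_J$ to its right, and then by the product $p'$ of the letters of
$c$ to its right. The element $pp'$ is the product of the letters of $u_{J'}$
to the right of $a$. Consequently, if $u_J=x_gu'$, then
$$q(w,J)=u'c\,v_{J'}=q(w,J').$$
We denote the common value by $q(w)$.

{\it The element $q(w)$ is constant along the sequence.} Consider one move. If
it involves the label $1$, then its other label lies in some $K_r$, and both
labels lie in $J_r$. Otherwise some $K_r$ contains neither label, and both
labels lie outside $J_r$. In either case one of the words $u_{J_r},v_{J_r}$
changes by a Hurwitz move or its inverse, and the other one does not change.
So $q(w,J_r)$ is preserved.

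Finally, suppose that the first letter of $w$ is $g$ and that its label lies
in some $J_r$. Removing this letter from $u_{J_r}$, we see that $q(w)$ is
represented by the last $n-1$ letters of $w$. This applies to $w_0$. It also
applies to $w_1$, because the label $2$ stays to the right of the label $1$ and
so is never first. Hence $s=q(w_0)=q(w_1)=s'$. \qed

\begin{prop}\label{bijection}
Assume that all $\tau_i\geq1$ and that $\tau$ is a sum of four ample types.
Then $\widetilde\alpha$ is a bijection from the elements of type $\tau$ in $S$
to the elements of type $\tau$ in $\widetilde G$.
\end{prop}

\proof Each class $C\subset O$ occurs in one of the four summands of $\tau$.
So for every $\tau'\geq\tau$ the type $\tau'-e_C$ is a sum of three ample
types. Let $s,s'$ have type $\tau$ and the same image in $\widetilde G$. By
Claim \ref{stable}, $ts=ts'$ for some $t$. Proposition \ref{cancellation}
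cancels the letters of $t$ one at a time, so $s=s'$.

An element of type $\tau$ in $\widetilde G$ has the form
$\widetilde\alpha(t)^{-1}\widetilde\alpha(z)$ with $\tau(z)=\tau(t)+\tau$.
Applying Proposition \ref{extract} to the letters of $t$ in turn, we get
$z=ts$. The given element is then $\widetilde\alpha(s)$. \qed

\section{Proof of Theorem \ref{general}}\label{hurwitz}

Let $F$ have genus $p$. Choose standard loops $\lambda_1,\dots,\lambda_{2p}$
at $z_0$ which cut $F$ into a polygon with interior $\Pi$. For $p=0$ we put
$\Pi=F\setminus\{z_0\}$, with a tangent direction at $z_0$ in the role of a
vertex. Let $(B,f)$ be a covering with $B\subset\Pi$. A geometric basis
$\gamma_1,\dots,\gamma_n$ of loops in $\Pi\setminus B$, issuing from a vertex,
gives an element $x_{f(\gamma_1)}\cdots x_{f(\gamma_n)}\in S$ of type $\tau$.
We call it the element {\it read} at that vertex. As the basis varies, we
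obtain all the words representing it. Fix one vertex $v_0$.

\subsection{The lifting invariant}
We recall this well-known invariant (compare \cite{FV}, \cite{KK},
\cite{Wo}). Remove from $\Pi$ a small open disc whose boundary loop $\partial$
is based at $v_0$. The fundamental group of the rest of $F\setminus B$ is
freely generated by the $\gamma_i$ and the $\lambda_k$. For a suitable
orientation of $\partial$, it is conjugate to $\gamma_1\cdots\gamma_n\omega$,
where $\omega$ is a product of commutators in the $\lambda_k$.

So $f$ has a lift $\widetilde f$ to $\widetilde G$ such that
$\widetilde f(\gamma_i)=y_{f(\gamma_i)}$ for all $i$. The same equality then
holds for all conjugates of the $\gamma_i$, so this condition does not depend
on the basis. It makes sense for every $B$, if the disc is small enough. Two
such lifts differ by a homomorphism to the central subgroup $\ker\beta$ which
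is trivial on the $\gamma_i$, and hence on $\partial$. Thus
$$I(B,f)=\widetilde f(\partial)\in\ker\beta$$
is a well-defined element of type $\tau$. It is locally constant on the
Hurwitz space. If $B\subset\Pi$ and all $f(\lambda_k)=1$, then
$I(B,f)=\widetilde\alpha(s)$, where $s$ is read at $v_0$.

\subsection{Removing the monodromy along the handles}

\begin{lem}\label{handles}
If $\tau$ is ample, then every component of $\HUR_{G,O,\tau}(F)$ contains a
covering with $B\subset\Pi$ and $f(\lambda_1)=\dots=f(\lambda_{2p})=1$.
\end{lem}

\proof Fix a component. Assume by induction that it contains a covering with
$B\subset\Pi$ and $f(\lambda_i)=1$ for $i<k$. Let $Y$ be the set of values
$f(\lambda_k)$ over all such coverings in the component. Take one of these
coverings and put $h=f(\lambda_k)$.

Of the two sides of the polygon corresponding to $\lambda_k$, choose the one
which has $\Pi$ on its right. Let $s$ be read at its terminal vertex, and let
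$w\in W(s)$. There is a positively oriented simple loop $\gamma$ in the
polygon, based at this vertex, with $f(\gamma)=w$. The path $\lambda_k\gamma$
is homotopic, in the complement of $B$, to a simple path $\lambda'$ in the
polygon. The branch points between the chosen side and $\lambda'$ are those
enclosed by $\gamma$.

Move these points to the chosen side and slightly across it. They cross
neither $\lambda'$ nor any $\lambda_i$ with $i\neq k$. After the motion
$\lambda_k$ is homotopic to $\lambda'$, so its monodromy is $hw$. Thus
$hW(s)\subset Y$. By Proposition \ref{steer}, $1\in Y$. \qed

\medskip
We can now finish the proof of Theorem \ref{general}. Let $S_\tau$ be the set
of $s\in S$ with $\tau(s)=\tau$ and $\alpha(s)=1$. Each $s\in S_\tau$ has
$G_s=G$ by Proposition \ref{steer}. So it is read at $v_0$ from a covering as
in Lemma \ref{handles}, and this covering is unique up to a motion of $B$ in
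$\Pi$. We obtain a map from $S_\tau$ to the set of components.

This map is surjective by Lemma \ref{handles}. It is injective because the
invariant $I=\widetilde\alpha(s)$ determines $s$, by Proposition
\ref{bijection}. The same proposition identifies $S_\tau$ with the set of
elements of type $\tau$ in $\ker\beta$. That set is empty or is a coset of
$\ker\beta\cap[\widetilde G,\widetilde G]$. \qed

\section{Proof of Theorems \ref{main} and \ref{precise}}\label{simple}

\subsection{Conjugacy classes of large simple groups}
For a simple group $P$ of Lie type, let $r$ be the rank of the ambient
algebraic group and let $q$ be the usual field parameter. For the Suzuki and
Ree groups, $q$ is an odd power of $\sqrt2$ or $\sqrt3$. Put $Q=q^r$. The
order formulas give
\begin{equation}\label{orders}
r=O(\ln Q),\qquad|\Out P|=O(\ln Q),\qquad\ln|P|=O(\ln^2Q).
\end{equation}
We use three known results.

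\begin{itemize}
\item[(A)] (Fulman and Guralnick \cite[Theorem 1.1]{FG2}; the alternating
case is due to \L uczak and Pyber \cite{LP}.) For all but finitely many
non-abelian simple groups $P$ and every proper subgroup $H$, at least
$0.016|P|$ elements of $P$ lie in no conjugate of $H$.

\item[(B)] (Fulman and Guralnick \cite[Theorem 1.4]{FG1}.) There is an
absolute constant $c>0$ such that, for $P$ of Lie type, every element of the
group of inner-diagonal automorphisms of $P$ has centralizer of order at least
$cQ/(1+\log_qr)$ in that group.

\item[(C)] (Erd\H os and Tur\'an \cite{ET}.) As $d\to\infty$, all but $o(d!)$
elements of the symmetric group $\Sigma_d$ have order
$\exp((\frac12+o(1))\ln^2d)$.
\end{itemize}

\begin{lem}\label{colour}
There is a constant $n_0$ with the following property. Let $P$ be a
non-abelian simple group with $|P|>n_0$. Let $P\setminus\{1\}$ be partitioned
into blocks, each of which is a union of conjugacy classes lying in one orbit
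of $\Aut P$. Then there are four disjoint families of blocks such that the
union of each family remains wide after deleting any collection of at most
$200\ln|P|$ blocks.
\end{lem}

\proof Put $\ell=\ln|P|$. We take $P$ large, so it is alternating or of Lie
type. The density in $P$ of the $\Aut P$-orbit of $g$ is $|\Out P|$ divided by
the order of the centralizer of $g$ in $\Aut P$. For groups of Lie type it is
$O(Q^{-1}\ln^2Q)$, by (B) and (\ref{orders}). For the alternating group of
degree $d$, it is at most $2\exp(-\frac13\ln^2d)$ for almost all $g$, by (C).
Both bounds are $o(\ell^{-3})$. Call a block {\it light} if its density is at
most $\ell^{-3}$. For large $P$, the light blocks cover all but $10^{-3}|P|$
elements.

Assign each light block independently and uniformly at random to one of four
families. Let $U$ be the union of one family. For a fixed $X\subset P$, the
density of $X\cap U$ is a sum of independent variables. The squares of the
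lengths of their ranges add up to at most $\ell^{-3}$. By Hoeffding's
inequality, the bound
\begin{equation}\label{hoeff}
\frac{|X\cap U|}{|P|}\geq\frac14\Bigl(\frac{|X|}{|P|}-10^{-3}\Bigr)-10^{-3}
\end{equation}
fails with probability at most $\exp(-2\cdot10^{-6}\ell^3)$.

For a proper subgroup $H$, let $X_H$ be the set of elements lying in no
conjugate of $H$. Each subgroup is generated by at most $\log_2|P|$ elements,
so there are at most $\exp(2\ell^2)$ subgroups. Hence, for large $P$, some
assignment satisfies (\ref{hoeff}) for all four families, for $X=P$, and for
all $X=X_H$.

Deleting at most $200\ell$ light blocks lowers any density by at most
$200\ell^{-2}\leq10^{-3}$. What remains of $U$ has density at least
$0.999/4-0.002>1/5$. By (A), it meets each $X_H$ in a set of density at least
$0.015/4-0.002>0$. So it contains a conjugacy class which misses $H$. Thus it
is wide. \qed

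\subsection{Proof of Theorem \ref{precise}}
By Theorem \ref{general} and (\ref{bk}), it suffices to split $\tau$ into
four ample types. Ampleness is a separate condition on each layer, so we treat
one layer at a time. Unused entries may be distributed arbitrarily.

For an abelian layer, condition $(i)$ provides one entry for each of the four
types.

Let $L_j$ be non-abelian and put $P=P_j$. Since $O=G\setminus\{1\}$, the
distinct non-empty sets $\overline C_i\cap P$ with $C_i\subset L_j$ partition
$P\setminus\{1\}$ into blocks. An element of $G/N_j$ which conjugates a
non-trivial element of $P$ into $P$ normalizes $P$. So each block lies in one
orbit of $\Aut P$.

If $|P|>n_0$, choose one class $C_i$ for each block. It occurs in $\tau$, and
we distribute these entries according to Lemma \ref{colour}.

If $|P|\leq n_0$, condition $(ii)$ allows us to give each of the four types
more than $200\ln|P|$ copies of every class in $L_j$. After any permitted
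deletion, the set $U_j$ is still $P\setminus\{1\}$, which is wide. \qed

\medskip
Theorem \ref{main} follows, with $T=\lceil800\ln n_0\rceil+4$. \qed

\begin{rem}{\rm
The last case of the proof works for every $P$. So, without the
classification, the conclusion of Theorem \ref{main} holds when all
$\tau_i\geq800\ln\nu+4$. Here $\nu$ is the largest order of a non-abelian
composition factor of $G$, and $\nu=1$ if $G$ is solvable.}
\end{rem}

\subsection{Proof of Corollary \ref{almost}}
Let $P\subset G\subset\Aut P$, where $P$ is simple and large. By Kunyavski\u\i\
\cite{Kun}, $b_0(G)=1$. The last layer is $P\setminus\{1\}$, and the other
layers are abelian because $\Out P$ is solvable. By Theorem \ref{precise}, it
suffices to show that the layer of any $g\in G\setminus P$ contains at least
four conjugacy classes. This layer contains the coset $gP$ and all generators
of $\langle g\rangle$. The assertion is clear for $G=\Sigma_d$, so let $P$ be
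of Lie type.

The quotient $\Gamma$ of $\Aut P$ by the inner-diagonal automorphisms is
abelian, or is the product of a cyclic group and $\Sigma_3$
\cite[Theorem 2.5.12]{GLS}. Let $e$ be the order of the image of $g$ in
$\Gamma$. If $e>18$, then the image of $\langle g\rangle$ in
$\Gamma/[\Gamma,\Gamma]$ has order greater than $6$, so it has at least four
generators. They lift to four pairwise non-conjugate generators of
$\langle g\rangle$.

Let $e\leq18$. Write $P=\widehat P/Z$, where $\widehat P$ is the finite group
of simply connected type and $|Z|\leq r+1$. By Steinberg
\cite[\S6]{St1}, \cite[\S14]{St2}, the values of the fundamental characters
identify the set of semisimple classes of $\widehat P$ with a direct sum $V$
of finite fields, where $|V|=Q$. Inner-diagonal automorphisms are conjugations
in the algebraic group, so they act trivially on $V$. The group $\Gamma$ acts
by permuting the summands and applying field automorphisms. By the normal
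basis theorem, it permutes a basis of $V$ over the prime field.

An element of order $e$ therefore fixes at least $Q^{1/e}$ points of $V$.
Hence $g$ preserves at least $Q^{1/18}/(r+1)$ conjugacy classes of $P$. The
number of classes preserved by $g$ equals the number of $P$-orbits in $gP$:
each is the number of commuting pairs in $P\times gP$ divided by $|P|$. So
$gP$ meets at least
$$\frac{Q^{1/18}}{(r+1)\,|\Out P|}$$
conjugacy classes of $G$. By (\ref{orders}), this number tends to infinity
with $|P|$. \qed

\section{The degrees of the components and examples}\label{examples}

The lower bound in Theorem \ref{main} holds in the whole range, for every
group. The proof is that of the Brauer--Wielandt theorem on the product of all
class sums (see \cite{Ha}), applied to a central extension of $G$.

\begin{prop}\label{equal}
Let $O=G\setminus\{1\}$, let all $\tau_i\geq1$, and let $F$ have genus $p$. If
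$\HUR_{G,O,\tau}(F)$ is non-empty, then the lifting invariant takes exactly
$b_0(G)$ values on it. Each value is taken by
$$\frac{n!}{\tau_1!\cdots\tau_m!}\cdot
\frac{|G|^{2p}\prod_i|C_i|^{\tau_i}}{b_0(G)\,|[G,G]|}$$
coverings with a given branch set. In the situation of Theorems \ref{main}
and \ref{precise}, this is the degree of every component over the
configuration space.
\end{prop}

\proof The element $y_g^{|G|}$ lies in $\ker\beta$, so it is central and
depends only on the class of $g$. These $m$ elements have linearly independent
types. So they generate a subgroup $Z$ of finite index with
$Z\cap[\widetilde G,\widetilde G]=\{1\}$. In the finite group
$\widehat G=\widetilde G/Z$, the $y_g$ with $g\in C_i$ form a conjugacy class
of size $|C_i|$. Let $K_i\in\mathbb C[\widehat G]$ be its sum.

By Burnside's theorem, every irreducible character of $\widehat G$ of degree
greater than one vanishes at some element. That element is not central, so it
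is the product of a central element and some $y_g$. The character then
vanishes at $y_g$, and the corresponding $K_i$ acts as zero. Hence
$\prod K_i^{\tau_i}$ is invariant under multiplication by
$[\widehat G,\widehat G]$. This means that, if the $g_k$ run through
prescribed classes of total type $\tau$, then $y_{g_1}\cdots y_{g_n}$ is
uniformly distributed over the elements of type $\tau$ in $\widetilde G$. By
(\ref{bk}), there are $b_0(G)|[G,G]|$ such elements.

We may assume that $B\subset\Pi$. Fix the classes of the $g_k=f(\gamma_k)$ and
the $2p$ elements $f(\lambda_k)$. The element
$y_{g_1}\cdots y_{g_n}\widetilde f(\omega)$ is again uniformly distributed. The
data define a homomorphism on $\pi_1(F\setminus B,z_0)$ exactly when this
element lies in $\ker\beta$, and then it equals $I(B,f)$. All these
homomorphisms are surjective by Jordan's theorem. Summing over the fixed data
gives the formula. \qed

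\medskip
Let $G$ be nilpotent of order prime to $6$. Each chief factor is central of
prime order at least $5$, so each layer contains at least four classes. By
Theorem \ref{precise}, one can take $T=1$. For instance, for a prime $p\geq5$
let $G$ be Saltman's group of order $p^9$, which has $b_0(G)=p$
(\cite{Sa}, \cite{Bo}; see \cite[Section 5]{BK}). Consider the coverings in
which each non-trivial class occurs exactly once. They exist, since in a
group of odd order the non-trivial classes fall into pairs $C,C^{-1}$. Over
every curve $F$, they form exactly $p$ irreducible families, all of the same
degree.

Finally, Theorem \ref{main} does not extend to all equipments with
$a_{(G,O)}$ in place of $b_0(G)$. Let $O$ be the class of $3$-cycles in the
alternating group $\mathbb A_d$, $d\geq5$, so that $a_{(\mathbb A_d,O)}=2$. By
Fried \cite{Fr}, the space of such coverings of $\mathbb P^1$ with $d-1$
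branch points is non-empty and irreducible. So for this equipment the
threshold is at least $d$.

\end{document}
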